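\documentclass[11pt]{amsart}
\usepackage{fullpage,url,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FFbar}{\overline{\FF}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}[section]
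\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[]{The inverse Galois problem for $\text{PSL}_2(\FF_p)$ via wild ramification at $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zywina's theorem that $\PSL_2(\FF_p)$ is a Galois group over $\QQ$ for every prime $p\geq 5$. We work with a newform of weight $3$ and level $32$, for which a computation with Swan conductors at $2$ replaces the study of inertia at $p$ needed in the earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement}
Which finite groups are Galois groups over $\QQ$? This is the \defi{Inverse Galois Problem}, and for a long time it was open even for the simple groups $\PSL_2(\FF_p)$. Shih \cite{Shih} settled the primes $p$ modulo which one of $2$, $3$, $7$ is a non-square. Malle \cite{Malle} added those modulo which $5$ is a non-square, and Clark \cite{Clark} obtained some further primes. The general case is due to Zywina.

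\begin{theorem}[Zywina] \label{T:main}
For every prime $p\geq 5$, some Galois extension of $\QQ$ has Galois group isomorphic to $\PSL_2(\FF_p)$.
\end{theorem}

We know of two earlier proofs, both by Zywina. The first \cite{Z1} uses the \'etale cohomology of an elliptic surface and Caruso's theorem on tame inertia weights. The second \cite{Z2} is simpler, and is the closest to ours; it applies an effective version of Ribet's large image theorem to a newform of weight $3$ and level $27$. In both, the main difficulty is to show that the image of a mod $\ell$ representation lies neither in a Borel subgroup nor in the normalizer of a Cartan subgroup. This is done by describing the action of inertia at $\ell$, listing the global characters that remain possible in each case, and testing them against traces of Frobenius.

We replace these steps by a single statement about $\QQ_2$, Proposition~\ref{P:local}, which excludes both cases for all odd $\ell$ at once. Its proof takes a few lines of local class field theory. Nothing about ramification at $\ell$ is used, and the few numerical computations are written out in full.

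\subsection{The representations} \label{SS:reps}
Let $\varepsilon$ be the non-trivial Dirichlet character modulo $4$, let $\eta(z)=q^{1/24}\prod_{n\geq 1}(1-q^n)$ with $q=e^{2\pi i z}$, and put $h:=\eta(4z)^2\eta(16z)^4$. This is a cusp form of weight $3$, level $32$ and character $\varepsilon$. Writing $T_3$ for the Hecke operator at $3$, we will check that
\[
f:=T_3h+4ih=\sum_{n\geq 1}a_nq^n = q+4iq^3+2q^5-8iq^7-7q^9+\cdots
\]
is a newform with coefficients in $\ZZ[i]$.

We write $\Gal_K$ for the absolute Galois group of a field $K$. Given an odd prime $\ell$, let $\OO$ be the completion of $\ZZ[i]$ at a prime above $\ell$, and embed its residue field in $\FFbar_\ell$. Deligne attaches to $f$ a representation $\rho_\ell\colon \Gal_\QQ\to\GL_2(\OO)$; see Theorem~\ref{T:DC}. Reducing it, and then passing to the quotient by scalars, gives
\[
\rhobar_\ell\colon\Gal_\QQ\to\GL_2(\FFbar_\ell)
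\qquad\text{and}\qquad
\vartheta_\ell\colon\Gal_\QQ\to\PGL_2(\FFbar_\ell).
\]
Apart from the classical cases $p=5$ and $p=7$, Theorem~\ref{T:main} is contained in the next result.

\begin{theorem} \label{T:main 2}
If $\ell\geq 11$, then $\vartheta_\ell(\Gal_\QQ)$ is conjugate to $\PSL_2(\FF_\ell)$.
\end{theorem}

\subsection{Earlier ideas}
The idea of reaching $\PSL_2(\FF_\ell)$ through a weight $3$ newform with coefficients in $\ZZ[i]$ is taken from \cite{Z2}; for $\ell=7$ it appears already in Serre \cite[\S5.5]{Serre87}. Zywina also remarks in \cite[\S1.2]{Z2} that the fields of \cite{Z1} come from a newform of weight $3$ and level $32$, so we do not claim that our fields are new. The numerical test in \S\ref{SS:exceptional} is the one he uses in \cite{Z1}, following Serre \cite[\S2.6]{Serre72}.

Controlling a residual image through one ramified prime is a known technique. Examples are the good dihedral primes of Khare and Wintenberger \cite{KW}, applied to the Inverse Galois Problem in \cite{DW}, and a theorem of Billerey and Dieulefait \cite{BD} that deduces irreducibility from an odd exponent of $2$ in the level. Two-dimensional representations of $\Gal_{\QQ_2}$ that are neither reducible nor induced were studied in depth by Weil \cite{Weil} and Henniart \cite{Henniart}. Proposition~\ref{P:local} is an easy fact in that subject, and we prove it directly. Our contribution is to observe that it applies to $f$ and leaves very little of Theorem~\ref{T:main} to prove.

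\section{Basic properties} \label{S:basics}

Throughout this section and the next, $\ell$ is an odd prime.

\subsection{The newform}
The following lemma is a short calculation with $q$-expansions, given in Appendix~\ref{S:appendix}.

\begin{lemma} \label{L:newform}
The series $f$ is a normalized newform of weight $3$, level $32$ and character $\varepsilon$, with coefficients in $\ZZ[i]$. We have $a_3=4i$ and $a_5=2$. For every odd prime $p$, the number $a_p^2/\varepsilon(p)$ is the square of a rational integer.
\end{lemma}

\subsection{Conductors} \label{SS:conductors}
Let $K$ be a finite extension of $\QQ_2$. Denote by $\calI\supseteq\calP$ the inertia and wild inertia subgroups of $\Gal_K$, and by $\Gal_K^v$ the ramification subgroups in the upper numbering; these lie in $\calP$ when $v>0$. Let $V$ be a continuous finite-dimensional representation of $\Gal_K$ over $\FFbar_\ell$ or over a finite extension of $\QQ_\ell$. Its \defi{Swan conductor} and \defi{Artin conductor} are
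\[
\sw(V):=\int_0^\infty \codim V^{\Gal_K^v}\,dv
\qquad\text{and}\qquad
a(V):=\codim V^{\calI}+\sw(V);
\]
see \cite{Ulmer}. The number $\sw(V)$ depends only on the action of $\calP$.

Since $\calP$ is a pro-$2$ group and $\ell$ is odd, $\calP$ acts on $V$ through a finite $2$-group, and hence semisimply. In particular, $\sw$ is additive in short exact sequences. Moreover, \emph{the Swan conductor is unchanged by reduction modulo $\ell$}, as is well known (cf.~\cite{Livne}). Indeed, if a finite $2$-group $H$ acts on an $\ell$-adic lattice, then the dimension of its invariants is the rank of the idempotent $|H|^{-1}\sum_{\gamma\in H}\gamma$, both over the fraction field and over the residue field.

\subsection{Compatibility}
We use the following standard theorem; part (i) is due to Deligne \cite{Deligne} and part (ii) to Carayol \cite{Carayol}. Here $\Frob_p$ is an arithmetic Frobenius element at $p$.

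\begin{theorem}[Deligne, Carayol] \label{T:DC}
Let $\sum b_nq^n$ be a normalized newform of weight $k\geq 2$, level $N$ and character $\psi$, with coefficients in a number field $E$. Let $\lambda$ be a prime of $E$ above the odd prime $\ell$. There is a continuous representation $\rho\colon\Gal_\QQ\to\GL_2(\OO_{E,\lambda})$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item At each prime $p\nmid N\ell$ it is unramified, and $\rho(\Frob_p)$ has trace $b_p$ and determinant $\psi(p)p^{k-1}$.
\item Over $E_\lambda$, its Artin conductor away from $\ell$ is the prime-to-$\ell$ part of $N$. In particular, $a(\rho|_{\Gal_{\QQ_2}})=\ord_2N$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is the deepest result that we use, and we need the equality in (ii) rather than just an upper bound. It asserts nothing about the size of the image: it holds equally for forms with complex multiplication.
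\end{remark}

\begin{lemma} \label{L:swan}
The restrictions of $\rhobar_\ell$ and $\det\rhobar_\ell$ to $\Gal_{\QQ_2}$ have Swan conductors $3$ and $1$, respectively.
\end{lemma}
\begin{proof}
By \S\ref{SS:conductors} we may work in characteristic $0$. Let $V$ be the representation of $\Gal_{\QQ_2}$ over $\OO[1/\ell]$ given by $\rho_\ell$. By Theorem~\ref{T:DC}(i) and the Chebotarev density theorem, $\det\rho_\ell=\varepsilon\chi_\ell^2$, where $\chi_\ell$ is the $\ell$-adic cyclotomic character. As $\chi_\ell$ is unramified at $2$ and $\varepsilon$ has conductor $2^2$, we get $\sw(\det V)=1$.

Theorem~\ref{T:DC}(ii) gives $\codim V^{\calI}+\sw(V)=5$, so $\sw(V)\geq 3$. If $V^{\calI}$ were non-zero, then $V$ would be isomorphic to $1\oplus\det V$ as a representation of $\calP$, and $\sw(V)$ would be $1$. Hence $V^{\calI}=0$ and $\sw(V)=3$.
\end{proof}

For $\gamma\in\PGL_2(\FFbar_\ell)$ represented by a matrix $A$, put
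\[
u(\gamma):=\tr(A)^2/\det(A).
\]
This depends only on the conjugacy class of $\gamma$.

\begin{lemma} \label{L:squares}
For every $\gamma\in\vartheta_\ell(\Gal_\QQ)$, the value $u(\gamma)$ is the square of an element of $\FF_\ell$. If $\ell\geq 7$, then $u(\vartheta_\ell(\Frob_3))=16/9$ and $u(\vartheta_\ell(\Frob_5))=4/25$.
\end{lemma}
\begin{proof}
By Chebotarev, each such $\gamma$ is of the form $\vartheta_\ell(\Frob_p)$ with $p\nmid 2\ell$. For any such prime, $u(\vartheta_\ell(\Frob_p))$ is the reduction of $a_p^2/(\varepsilon(p)p^2)$. Both assertions now follow from Lemma~\ref{L:newform}.
\end{proof}

\section{Ramification at $2$} \label{S:ramification at 2}

The following proposition is the main step.

\begin{proposition} \label{P:local}
Let $\sigma\colon\Gal_{\QQ_2}\to\GL_2(\FFbar_\ell)$ be a continuous representation with $\sw(\sigma)=3$ and $\sw(\det\sigma)=1$. Then $\sigma$ is irreducible, and it is not induced from a subgroup of index $2$.
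\end{proposition}

We first recall what is needed from local class field theory. Let $K$ be a finite extension of $\QQ_2$, with normalized valuation $v_K$ and maximal ideal $\m_K$. The reciprocity map lets us view a continuous character $\theta\colon\Gal_K\to\FFbar_\ell^\times$ as a character of $K^\times$. By \cite[XV \S2]{LocalFields},
\begin{equation} \label{E:character}
\sw(\theta)\text{ is the least integer $n\geq 0$ such that $\theta$ is trivial on $1+\m_K^{n+1}$.}
\end{equation}
If $K/\QQ_2$ is quadratic, with residue degree $d$ and associated quadratic character $\omega$, then the induced representation $\Ind\theta$ of $\Gal_{\QQ_2}$ satisfies
\begin{equation} \label{E:induced}
\sw(\Ind\theta)=\sw(\omega)+d\cdot\sw(\theta)
\qquad\text{and}\qquad
\det(\Ind\theta)=\omega\cdot\theta|_{\QQ_2^\times}.
\end{equation}
The first formula is obtained from $a(\Ind\theta)=a(\omega)+d\cdot a(\theta)$ \cite[VI \S2]{LocalFields} by subtracting the same identity for the codimensions of the inertia invariants. The second is in \cite[\S29.2]{BH}. These references work in characteristic $0$; to get the statements above, apply them to the Teichm\"uller lift of $\theta$ and reduce.

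\begin{lemma} \label{L:sign}
Suppose that $K$ has residue field $\FF_2$. If $x\in K$ satisfies $v_K(x-1)=\sw(\theta)\geq 1$, then $\theta(x)=-1$.
\end{lemma}
\begin{proof}
Put $n=\sw(\theta)$. By (\ref{E:character}), $\theta$ defines a non-trivial character of $(1+\m_K^n)/(1+\m_K^{n+1})$. This group has order $2$ and is generated by $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:local}]
Put $\delta:=\det\sigma$, viewed as a character of $\QQ_2^\times$.

Suppose that $\sigma$ is reducible, with composition factors $\alpha$ and $\beta$. The integers $\sw(\alpha)$ and $\sw(\beta)$ have sum $3$, so they are distinct and the larger is at least $2$. By (\ref{E:character}), the larger one equals $\sw(\alpha\beta)=\sw(\delta)=1$, a contradiction.

Now suppose that $\sigma\cong\Ind\theta$ for a character $\theta$ of a quadratic extension $K/\QQ_2$, so that $\sw(\omega)+d\cdot\sw(\theta)=3$. Since $\sw(\delta)=1$, Lemma~\ref{L:sign} and (\ref{E:character}) give
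\begin{equation} \label{E:delta}
\delta(3)=-1\qquad\text{and}\qquad\delta(5)=1.
\end{equation}
If $K$ were unramified, we would have $2\sw(\theta)=3$. So $K$ is ramified, $d=1$ and $v_K(2)=2$. The character $\omega$ is then non-trivial on $\ZZ_2^\times=1+2\ZZ_2$, and it is trivial on $1+8\ZZ_2$, which consists of squares. This leaves two possibilities.
\begin{itemize}
\item If $\sw(\omega)=1$ and $\sw(\theta)=2$, then $\omega(3)=\theta(3)=-1$ by Lemma~\ref{L:sign}. Hence $\delta(3)=1$.
\item If $\sw(\omega)=2$ and $\sw(\theta)=1$, then $\omega(5)=-1$ by Lemma~\ref{L:sign} and $\theta(5)=1$ by (\ref{E:character}). Hence $\delta(5)=-1$.
\end{itemize}
Each contradicts (\ref{E:delta}).
\end{proof}

\section{Proof of Theorems~\ref{T:main} and \ref{T:main 2}} \label{S:main proof}

Let $\ell\geq 11$ and put $G:=\vartheta_\ell(\Gal_\QQ)$. By Dickson's classification of the finite subgroups of $\PGL_2(\FFbar_\ell)$ (see \cite[II.8.27]{Huppert} or \cite[Theorem~2.47(b)]{DDT}), the group $G$ is of one of these types:
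\begin{enumerate}[\upshape(a)]
\item conjugate to a group of upper triangular matrices;
\item dihedral of order $2r$, with $r>1$ prime to $\ell$;
\item isomorphic to $\mathfrak{A}_4$, $\mathfrak{S}_4$ or $\mathfrak{A}_5$;
\item conjugate to $\PSL_2(\FF)$ or $\PGL_2(\FF)$ for a finite subfield $\FF$ of $\FFbar_\ell$.
\end{enumerate}

\subsection{Borel and Cartan cases} \label{SS:Borel}
In case (a), $G$ fixes a point of $\PP^1(\FFbar_\ell)$. In case (b), a normal cyclic subgroup of order $r$ has exactly two fixed points, and $G$ permutes them. So in either case $\rhobar_\ell(\Gal_{\QQ_2})$ stabilizes a line of $\FFbar_\ell^2$ or permutes two lines transitively. The restriction of $\rhobar_\ell$ to $\Gal_{\QQ_2}$ is accordingly reducible or induced from a subgroup of index $2$. Lemma~\ref{L:swan} and Proposition~\ref{P:local} show that this is impossible.

\subsection{Exceptional case} \label{SS:exceptional}
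In case (c), every $\gamma\in G$ has order $m\leq 5<\ell$. It is thus represented by a matrix with eigenvalues $1$ and $\zeta$, where $\zeta$ has order $m$, and $u(\gamma)=\zeta+\zeta^{-1}+2$. It follows that $u(\gamma)$ is a root of
\[
\Phi(x):=x(x-1)(x-2)(x-4)(x^2-3x+1).
\]
By Lemma~\ref{L:squares}, both $\Phi(16/9)$ and $\Phi(4/25)$ vanish in $\FF_\ell$. Since $\ell\geq 11$, the equality
\[
\Phi(16/9)=\frac{16}{9}\cdot\frac{7}{9}\cdot\frac{-2}{9}\cdot\frac{-20}{9}\cdot\frac{-95}{81}
\]
forces $\ell=19$. But in $\FF_{19}$ we have $4/25=7$ and $\Phi(7)=7\cdot6\cdot5\cdot3\cdot29\neq 0$. So case (c) does not occur.

\subsection{Proof of Theorem~\ref{T:main 2}}
Only case (d) remains. By Lemma~\ref{L:squares}, the values of $u$ on $G$ are among the $(\ell+1)/2$ squares of $\FF_\ell$. On the other hand, the class of $\left(\begin{smallmatrix}t&-e\\1&0\end{smallmatrix}\right)$ has $u=t^2/e$. Taking $e=1$, we see that $u$ takes at least $(|\FF|+1)/2$ values on $\PSL_2(\FF)$, so $\FF=\FF_\ell$. Taking $t=1$ and $e$ a non-square, we see that $G$ is not conjugate to $\PGL_2(\FF_\ell)$. Thus $G$ is conjugate to $\PSL_2(\FF_\ell)$. \qed

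\subsection{Proof of Theorem~\ref{T:main}}
For $p\geq 11$, the fixed field of $\ker\vartheta_p$ has the required group by Theorem~\ref{T:main 2}. The group $\PSL_2(\FF_5)\cong\mathfrak{A}_5$ is covered by Hilbert's theorem that alternating groups are Galois groups over $\QQ$ \cite{Hilbert}. Finally, $\PSL_2(\FF_7)$ is the Galois group of $x^7-154x+99$ over $\QQ$ \cite{EFM}. \qed

\appendix
\section{Proof of Lemma~\ref{L:newform}} \label{S:appendix}

For $N\in\{16,32\}$, let $S(N)$ be the space of cusp forms of weight $3$ and character $\varepsilon$ on $\Gamma_0(N)$. We use three standard facts.
\begin{enumerate}[\upshape(1)]
\item At these two levels, the dimension formula of \cite{CO} reads $\dim S(N)=\mu/6-c/2$, where $\mu$ is the index of $\Gamma_0(N)$ and $c$ is its number of cusps. As $(\mu,c)$ is $(24,6)$ or $(48,8)$, we have $\dim S(16)=1$ and $\dim S(32)=4$.
\item Let $r_d$, for $d\mid N$, be non-negative even integers with sum $6$. If $24$ divides both $\sum dr_d$ and $\sum (N/d)r_d$, then $\prod\eta(dz)^{r_d}$ lies in $S(N)$; see \cite[Theorems~1.64 and 1.65]{Ono}.
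\item The space $S(32)$ is the direct sum of the old subspace, spanned by the forms $F(z)$ and $F(2z)$ with $F\in S(16)$, and a subspace with a basis of normalized newforms of level $32$; see \cite[\S4.6]{Miyake}.
\end{enumerate}

By (2), the form $\varphi:=\eta(4z)^6=q-6q^5+\cdots$ lies in $S(16)$, and $h$ lies in $S(32)$. With $x=q^4$, we have
\[
\prod_{n\geq1}(1-x^n)^2=1-2x-x^2+2x^3+x^4+2x^5-2x^6+O(x^7)
\]
and $\prod_{n\geq 1}(1-x^{4n})^4=1-4x^4+O(x^8)$. Multiplying these gives
\[
h=q^3-2q^7-q^{11}+2q^{15}-3q^{19}+10q^{23}+2q^{27}+O(q^{31}).
\]
The operator $T_3$ sends $\sum c_nq^n$ to $\sum(c_{3n}-9c_{n/3})q^n$, where $c_{n/3}=0$ if $3\nmid n$. Hence
\[
g:=T_3h=q+2q^5-7q^9+O(q^{13}).
\]

Say that a series has \defi{class} $j$ if it involves only powers $q^n$ with $n\equiv j\pmod 4$. The operator $T_3$ interchanges the classes $1$ and $3$. The forms $\varphi(z)$, $g$, $\varphi(2z)$ and $h$ have classes $1$, $1$, $2$ and $3$, and the first two are not proportional. By (1), they are therefore a basis of $S(32)$. In particular, every element of $S(32)$ of class $3$ is a multiple of $h$. The form $T_3g$ has class $3$ and its coefficient of $q^3$ is $-7-9=-16$. So $T_3g=-16h$, and
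\[
T_3(g\pm4ih)=\pm4i\,(g\pm4ih).
\]
The form $T_3\varphi$ has class $3$ and lies in $S(16)=\CC\varphi$, so it is zero. Since $T_3$ commutes with the substitution $z\mapsto 2z$, it kills the two-dimensional old subspace.

The eigenvalues of $T_3$ on $S(32)$ are thus $0$, $0$, $4i$ and $-4i$. By (3), the $4i$-eigenspace is spanned by a normalized newform of level $32$. This newform is $f=g+4ih$, because $f$ lies in that eigenspace and begins with $q$.

Finally, $g$ and $h$ have integer coefficients and have classes $1$ and $3$. So all $a_n$ lie in $\ZZ[i]$, with $a_p\in\ZZ$ when $\varepsilon(p)=1$ and $a_p\in i\ZZ$ when $\varepsilon(p)=-1$. In both cases $a_p^2/\varepsilon(p)$ is the square of an integer. The expansions above give $a_3=4i$ and $a_5=2$. \qed

\begin{thebibliography}{EFM79}

\bibitem[BD14]{BD} N.~Billerey and L.~V.~Dieulefait, \emph{Explicit large image theorems for modular forms}, J. Lond. Math. Soc. (2) \textbf{89} (2014), 499--523. arXiv:1210.5428.

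\bibitem[BH06]{BH} C.~J.~Bushnell and G.~Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Grundlehren Math. Wiss. 335, Springer, 2006.

\bibitem[Car86]{Carayol} H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 409--468.

\bibitem[Cla07]{Clark} P.~L.~Clark, \emph{Galois groups via Atkin--Lehner twists}, Proc. Amer. Math. Soc. \textbf{135} (2007), 617--624.

\bibitem[CO77]{CO} H.~Cohen and J.~Oesterl\'e, \emph{Dimensions des espaces de formes modulaires}, Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 69--78.

\bibitem[DDT95]{DDT} H.~Darmon, F.~Diamond and R.~Taylor, \emph{Fermat's Last Theorem}, Current developments in mathematics 1995, International Press, 1--154.

\bibitem[Del71]{Deligne} P.~Deligne, \emph{Formes modulaires et repr\'esentations $\ell$-adiques}, S\'eminaire Bourbaki, exp.~355, Lecture Notes in Math. 179, Springer, 1971, 139--172.

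\bibitem[DW11]{DW} L.~Dieulefait and G.~Wiese, \emph{On modular forms and the inverse Galois problem}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4569--4584.

\bibitem[EFM79]{EFM} D.~W.~Erbach, J.~Fischer and J.~McKay, \emph{Polynomials with $\PSL(2,7)$ as Galois group}, J. Number Theory \textbf{11} (1979), 69--75.

\bibitem[Hen79]{Henniart} G.~Henniart, \emph{Repr\'esentations du groupe de Weil d'un corps local}, Publ. Math. d'Orsay 79.02, 1979.

\bibitem[Hil92]{Hilbert} D.~Hilbert, \emph{Ueber die Irreducibilit\"at ganzer rationaler Functionen mit ganzzahligen Coefficienten}, J. Reine Angew. Math. \textbf{110} (1892), 104--129.

\bibitem[Hup67]{Huppert} B.~Huppert, \emph{Endliche Gruppen I}, Grundlehren Math. Wiss. 134, Springer, 1967.

\bibitem[KW09]{KW} C.~Khare and J.-P.~Wintenberger, \emph{Serre's modularity conjecture (I)}, Invent. Math. \textbf{178} (2009), 485--504.

\bibitem[Liv89]{Livne} R.~Livn\'e, \emph{On the conductors of mod $\ell$ Galois representations coming from modular forms}, J. Number Theory \textbf{31} (1989), 133--141.

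\bibitem[Mal93]{Malle} G.~Malle, \emph{Polynome mit Galoisgruppen $\PGL_2(p)$ und $\PSL_2(p)$ \"uber $\QQ(t)$}, Comm. Algebra \textbf{21} (1993), 511--526.

\bibitem[Miy89]{Miyake} T.~Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem[Ono04]{Ono} K.~Ono, \emph{The web of modularity}, CBMS Regional Conf. Ser. in Math. 102, Amer. Math. Soc., 2004.

\bibitem[Ser72]{Serre72} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Ser79]{LocalFields} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

\bibitem[Ser87]{Serre87} J.-P.~Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\Gal(\overline{\QQ}/\QQ)$}, Duke Math. J. \textbf{54} (1987), 179--230.

\bibitem[Shi74]{Shih} K.-y.~Shih, \emph{On the construction of Galois extensions of function fields and number fields}, Math. Ann. \textbf{207} (1974), 99--120.

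\bibitem[Ulm16]{Ulmer} D.~Ulmer, \emph{Conductors of $\ell$-adic representations}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2291--2299.

\bibitem[Wei74]{Weil} A.~Weil, \emph{Exercices dyadiques}, Invent. Math. \textbf{27} (1974), 1--22.

\bibitem[Zyw15]{Z1} D.~Zywina, \emph{The inverse Galois problem for $\PSL_2(\FF_p)$}, Duke Math. J. \textbf{164} (2015), 2253--2292. arXiv:1303.3646.

\bibitem[Zyw23]{Z2} D.~Zywina, \emph{Modular forms and some cases of the inverse Galois problem}, Canad. Math. Bull. \textbf{66} (2023), 568--586. arXiv:1508.07916.

\end{thebibliography}

\end{document}
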